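\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\wh}{\widehat}
\numberwithin{equation}{section}

\title{Stabilizers of the local knotting action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The knot concordance group acts on concordance classes of knots in a closed oriented $3$-manifold $Y$ by tying in local knots. When $\pi_1(Y)$ is torsion-free, we show that the action is free if and only if $Y$ has no $S^1\times S^2$ summand. This fails in the presence of torsion: the projective line in $\RP^3$ has stabilizer $(\Z/2\Z)^\infty$. As a consequence, $(2,1)$-cabling is infinite-to-one on homology concordance classes of knots in homology spheres.
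\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a closed, connected, oriented $3$-manifold. Two oriented knots in $Y$ are \emph{concordant} if they cobound a smoothly embedded annulus in $Y\times I$. We write $\cC(Y)$ for the set of concordance classes. The knot concordance group $\cC=\cC(S^3)$ acts on $\cC(Y)$ by \emph{local knotting}:
\[ \cC\times \cC(Y)\to\cC(Y),\qquad ([J],[K])\mapsto [K\# J]. \]
This action was introduced by Celoria~\cite{Cel18}. Its orbits, the \emph{almost-concordance classes}, have been studied in \cite{Cel18, DNPR18, FNOP19, NOPP19, Ste25, Yil18}. The orbit of $K$ is a copy of $\cC/\Stab(K)$, where
\[ \Stab(K)=\{[J]\in\cC \mid K\# J \text{ is concordant to } K\}. \]

Much less is known about the stabilizers. If $K$ meets an embedded $2$-sphere transversely in one point, then $\Stab(K)=\cC$ by the light bulb trick. At the other extreme, Nagel-Orson-Park-Powell~\cite[Section 2.2]{NOPP19} proved that the unknot in any $Y$ has trivial stabilizer. This leaves the question of when the action is free, and in particular whether a non-slice knot can stabilize a knot in a manifold without non-separating spheres. We answer the first question for all manifolds with torsion-free fundamental group, and we answer the second affirmatively.

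\begin{theorem}\label{thm:main}
Let $Y$ be a closed, connected, oriented $3$-manifold.
\begin{enumerate}
\item\label{it:free} If $\pi_1(Y)$ is torsion-free, then $\cC$ acts freely on $\cC(Y)$ if and only if $Y$ has no $S^1\times S^2$ summand.
\item\label{it:notfree} If $Y$ has an $\RP^3$ summand, then the action is not free. The stabilizer of $\RP^1\subset\RP^3$ is isomorphic to $(\Z/2\Z)^\infty$.
\end{enumerate}
\end{theorem}

To our knowledge, part~\eqref{it:notfree} gives the first non-trivial stabilizer in a rational homology sphere. It comes from a version of the light bulb trick in which the sphere is replaced by a projective plane. A knot $J\subset S^3$ is \emph{strongly negative amphichiral} if it is preserved by an orientation-reversing involution of $S^3$ with exactly two fixed points, both lying on $J$. The figure-eight knot is an example.

\begin{theorem}\label{thm:plane}
Suppose that $K\subset Y$ meets an embedded projective plane transversely in one point. Then $K\#J$ is concordant to $K$ for every strongly negative amphichiral knot $J$.
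\end{theorem}

The closest earlier results are those of Kawauchi~\cite{Kaw09}, who proved that such a knot $J$ bounds a disk in a rational homology ball, and of Levine~\cite{Lev23}, who identified that ball with a punctured $S^2$-bundle over $\RP^2$. As in their work, we divide by a free involution coming from the symmetry of $J$. We combine this with Artin's spinning construction~\cite{Art25}, which places the concordance in the product $Y\times I$.

\begin{remark}
There are topologically slice, strongly negative amphichiral knots that generate a subgroup $(\Z/2\Z)^\infty$ of $\cC$ \cite{HKL16}. There are also strongly negative amphichiral knots of arbitrarily large $4$-genus~\cite{Mil22}. All of these lie in $\Stab(\RP^1)$.
\end{remark}

The next theorem bounds the stabilizers from above. It shows that neither the rational sliceness nor the order of the knots in $\Stab(\RP^1)$ is an accident. By a \emph{spherical summand} we mean a prime summand with non-trivial finite fundamental group.

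\begin{theorem}\label{thm:upper}
Suppose that $Y$ has no $S^1\times S^2$ summand, and let $K\subset Y$ be any knot.
\begin{enumerate}
\item\label{it:none} If $Y$ has no spherical summand, then $\Stab(K)=0$.
\item\label{it:one} If $Y$ has exactly one spherical summand, with fundamental group $\Gamma$, then $|\Gamma|\cdot\Stab(K)=0$.
\item\label{it:many} Let $R$ be a subring of $\Q$ such that all spherical summands of $Y$ are $R$-homology spheres; for example, $R=\Q$. Then every knot in $\Stab(K)$ bounds a disk in an $R$-homology ball.
\end{enumerate}
\end{theorem}

The idea of lifting a concordance to a cover and embedding that cover in $S^3$ is used in \cite{BN17, NOPP19}. It does not apply directly to a knot that crosses the summing spheres of $Y$ essentially, because the cover associated to such a knot contains non-separating spheres. We instead unwrap one summand at a time, and re-embed the result in a new connected sum in which the concordance is homotopically simpler.

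Theorem~\ref{thm:plane} also has a consequence for cabling. It is not known whether a knot in $S^3$ with slice $(2,1)$-cable must be slice. The figure-eight knot was a candidate counterexample until the work of Dai-Kang-Mallick-Park-Stoffregen~\cite{DKMPS24}. On the other hand, $(2,1)$-cabling is injective on $\Z[\frac12]$-homology concordance classes \cite{CDR14} (see also \cite{CFHH13, DR16}). Recall that knots in integer homology spheres are \emph{homology concordant} if they cobound a smoothly embedded annulus in an integer homology cobordism. For this relation, injectivity fails everywhere.

\begin{corollary}\label{cor:cable}
For every knot $L$ in an integer homology sphere, there are infinitely many homology concordance classes of knots whose $(2,1)$-cables are homology concordant to the $(2,1)$-cable of $L$. Moreover, the core of $-\frac12$-surgery on the figure-eight knot does not bound a disk in any integer homology ball, but its $(2,1)$-cable bounds a disk in a contractible $4$-manifold.
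\end{corollary}

The knots that we construct lie in varying homology spheres, so Corollary~\ref{cor:cable} does not decide the question for knots in $S^3$. Our results also leave freeness undecided when $Y$ has spherical summands but no $\RP^3$ or $S^1\times S^2$ summand. The basic case is the following.

\begin{question}
Is $\RP^3$ the only spherical $3$-manifold $Y$ for which $\cC$ does not act freely on $\cC(Y)$?
\end{question}

By Theorem~\ref{thm:upper}, an example with fundamental group of odd order would produce odd torsion in $\cC$. No such torsion is known.

\section*{Organization}
Section~\ref{sec:background} fixes conventions and collects facts about symmetric knots and about covers of $3$-manifolds. Section~\ref{sec:plane} contains the proof of Theorem~\ref{thm:plane}. Theorems~\ref{thm:upper} and~\ref{thm:main} are proved in Section~\ref{sec:covers}, and Corollary~\ref{cor:cable} in Section~\ref{sec:cable}.

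\section{Background}\label{sec:background}

All manifolds and embeddings are smooth. Knots and $3$-manifolds are oriented, and embeddings of one $3$-manifold in another preserve orientation. We write $K\sim K'$ for concordance, $E_K$ for the exterior of $K$, and $Y^\circ$ for $Y$ with an open ball removed.

We use the \emph{light bulb trick} in the following form: any properly embedded arc in $S^2\times[1,2]$ from $(q,1)$ to $(q,2)$ is carried to $\{q\}\times[1,2]$ by an ambient isotopy that fixes the boundary.

We also use the \emph{Fox-Milnor condition}~\cite{FM66}, in its standard extension to homology spheres. If $L$ and $L'$ are homology concordant, then $\Delta_L(t)\Delta_{L'}(t)$ equals $g(t)g(t^{-1})$ up to a unit, for some $g\in\Z[t^{\pm1}]$. In particular, each symmetric irreducible polynomial divides $\Delta_L\Delta_{L'}$ an even number of times.

\begin{example}\label{ex:Jn}
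For $n\geq1$, let $J_n$ be the two-bridge knot with fraction $(4n^2+1)/2n$. Thus $J_1$ is the figure-eight knot. Two-bridge knots are invertible and $(2n)^2\equiv-1 \pmod{4n^2+1}$, so $J_n$ is negative amphichiral. It is hyperbolic, and hyperbolic negative amphichiral knots are strongly negative amphichiral \cite[Lemma 1]{Kaw79}. The knot $J_n$ has Seifert matrix $\left(\begin{smallmatrix} n&1\\0&-n\end{smallmatrix}\right)$, so
\[ \Delta_{J_n}(t)=n^2t^2-(2n^2+1)t+n^2. \]
These polynomials are primitive, symmetric and pairwise distinct. They are irreducible because the discriminant $4n^2+1$ is not a square. By the Fox-Milnor condition, the $J_n$ represent distinct non-zero elements of $\cC$; compare \cite[Theorem 4.16]{Cha07}.
\end{example}

We will need a normal form for these symmetric knots. Write
\[ S^3=B_-\cup (S^2\times[1,2])\cup B_+, \]
where $B_\pm$ are round balls, and let $\tau(x,r)=(-x,r)$ on $S^2\times[1,2]$.

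\begin{lemma}\label{lem:normalform}
Let $J$ be strongly negative amphichiral and let $p\in S^2$. There is a properly embedded arc $\alpha\subset S^2\times[1,2]$ from $(p,1)$ to $(p,2)$ such that
\begin{enumerate}
\item $\alpha$ agrees with $\{p\}\times[1,2]$ near its ends,
\item $\alpha\cap\tau\alpha=\emptyset$,
\item the union of $\alpha$, $\tau\alpha$, and the diameters of $B_\pm$ joining $p$ to $-p$, oriented by $\alpha$, is isotopic to $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Smooth finite group actions on $S^3$ are smoothly conjugate to orthogonal actions~\cite{DL09}. Hence we may assume that the involution is the suspension of the antipodal map of $S^2$, with fixed points at the centers of $B_\pm$. The conjugating map may be taken to preserve orientation, since we can compose it with the involution.

Near a fixed point, $J$ is the graph of an odd function over its tangent line, so it can be straightened equivariantly. After shrinking $B_\pm$, the knot $J$ meets a neighborhood of each ball in a diameter. The rest of $J$ consists of two arcs exchanged by $\tau$. Let $\alpha$ be the one oriented from $S^2\times\{1\}$ to $S^2\times\{2\}$. Finally, move its endpoints to $(p,1)$ and $(p,2)$ by a map $(x,r)\mapsto(\rho_rx,r)$, where $\rho_r$ is a path in $SO(3)$ that is constant near its ends. This map commutes with $\tau$ and extends over $B_\pm$ by rotations.
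\end{proof}

We now turn to covers. By geometrization, a closed oriented prime $3$-manifold other than $S^1\times S^2$ is covered by $S^3$ or by $\R^3$. In the second case it is aspherical and its fundamental group is torsion-free.

\begin{lemma}\label{lem:abeliancover}
Let $M$ be a closed oriented aspherical $3$-manifold, and let $A\subset\pi_1(M)$ be an abelian subgroup generated by two elements. Then the cover of $M$ corresponding to $A$ embeds in $S^3$.
\end{lemma}

\begin{proof}
Every cover of a closed oriented irreducible $3$-manifold with finitely generated fundamental group is the interior of a compact manifold. This statement, known as Simon's conjecture, follows from geometrization and the tameness theorem \cite{Ago04, CG06}; see \cite{Can08}. In our case the compact manifold is oriented and aspherical, hence irreducible, and its fundamental group $A$ is $0$, $\Z$ or $\Z^2$. It is therefore a ball, a solid torus or $T^2\times I$ \cite[Chapters 5 and 10]{Hem76}. Each of these embeds in $S^3$.
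\end{proof}

If $Y$ has no $S^1\times S^2$ summand, then we can write
\begin{equation}\label{eq:decomp}
Y=\Sigma\#Y_1\#\cdots\#Y_s=\Sigma_0\cup Y_1^\circ\cup\dots\cup Y_s^\circ .
\end{equation}
Here the $Y_i$ are aspherical, $\Sigma$ is $S^3$ or a connected sum of spherical manifolds, and $\Sigma_0$ is $\Sigma$ with $s$ open balls removed. The next lemma is a variant of \cite[Lemma 2.11]{BN17}.

\begin{lemma}\label{lem:treecover}
Let $\wh Y\to Y$ be the cover corresponding to the free factor $\pi_1(\Sigma_0)$ of $\pi_1(Y)$. Every compact subset of $\wh Y$ has a neighborhood that embeds in $\Sigma$.
\end{lemma}

\begin{proof}
The preimage of $\partial\Sigma_0$ cuts $\wh Y$ into pieces, which are glued along spheres in the pattern of a tree. One piece, the root, is a copy of $\Sigma_0$. The subgroup $\pi_1(\Sigma_0)$ meets its other conjugates, and all conjugates of the $\pi_1(Y_i)$, trivially. Hence all other pieces are simply connected. Cut those that cover $\Sigma_0$ further, along the lifts of the summing spheres of $\Sigma$. Then every piece other than the root is $\R^3$ or $S^3$ with a locally finite family of open balls removed, and the pattern is still a tree.

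A compact set lies in the interior of a connected union of finitely many pieces, which we may take to contain the root. Embed the root in $\Sigma$ by inclusion, and add the other pieces one at a time. At each stage, the sphere along which the new piece is attached bounds a ball in $\Sigma$ whose interior is still unused. Embed the new piece in this ball in the standard way. Its remaining boundary spheres again bound disjoint unused balls, so the process continues.
\end{proof}

\section{Local knots and projective planes}\label{sec:plane}

In this section we construct the concordance of Theorem~\ref{thm:plane}. Near the projective plane, the knot $K\#J$ contains the two halves $\alpha$ and $\tau\alpha$ of $J$. We join one half to the other by spinning $\alpha$ through an angle of $\pi$ in $Y\times I$.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Since $Y$ is oriented, the projective plane has a tubular neighborhood
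\[ N=(S^2\times[-3,3])\big/\big((x,u)\sim(-x,-u)\big). \]
We may assume that $K\cap N$ is the image of $\{p\}\times[-3,3]$, oriented by increasing $u$. The shell $S^2\times[1,2]$ embeds in $N$, and $K$ meets it in the two arcs $\{\pm p\}\times[1,2]$. After a reflection of $S^2$ fixing $p$, we may assume that the orientation of the shell agrees with the one used in Lemma~\ref{lem:normalform}.

Let $\alpha$ be the arc given by that lemma. Let $K_\alpha$ be the knot obtained from $K$ by replacing $\{\pm p\}\times[1,2]$ with $\alpha\cup\tau\alpha$.

We first show that $K_\alpha$ is isotopic to $K\#J$. By the light bulb trick, an isotopy of the shell, fixed on its boundary, carries $\tau\alpha$ to $\{-p\}\times[1,2]$. It carries $\alpha$ to an arc in
\[ (S^2\setminus\{-p\})\times[1,2]\cong\R^2\times[1,2]. \]
This arc is $\{p\}\times[1,2]$ with some local knot $J'$ tied in, so $K_\alpha$ is isotopic to $K\#J'$. Now perform the same isotopy in $B_-\cup(S^2\times[1,2])\cup B_+$. It takes the knot of Lemma~\ref{lem:normalform}(3) to an unknot with $J'$ tied in. Hence $J'=J$.

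We next construct a concordance from $K_\alpha$ to $K$ in $Y\times[0,3]$. Let $v$ be the coordinate on $[0,3]$, and introduce polar coordinates on $N\times[0,3]$ by
\[ (u,v)=(r\cos\theta,r\sin\theta),\qquad 0\leq\theta\leq\pi. \]
The region $1\leq r\leq 2$ is
\[ Q=(S^2\times[1,2]\times[0,\pi])/\sigma,\qquad \sigma(x,r,\theta)=(-x,r,\pi-\theta). \]
The involution $\sigma$ is free. The product annulus $K\times[0,3]$ meets $Q$ in a rectangle $F$, namely the image of $\{p\}\times[1,2]\times[0,\pi]$.

Let $F_\alpha\subset Q$ be the image of $\alpha\times[0,\pi]$. We have
\[ \sigma(\alpha\times[0,\pi])=\tau\alpha\times[0,\pi], \]
and this is disjoint from $\alpha\times[0,\pi]$. Hence $F_\alpha$ is an embedded rectangle. It coincides with $F$ near the two sides $r=1$ and $r=2$. Its other two sides lie in $Y\times\{0\}$, to which it is transverse. Therefore
\[ C=\big((K\times[0,3])\setminus F\big)\cup F_\alpha \]
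is a smooth, properly embedded annulus, and it meets $Y\times\{3\}$ in $K$.

It remains to identify the other end of $C$. The side $\theta=0$ of $F_\alpha$ is $\alpha$. The side $\theta=\pi$ consists of the points $(x,-r)\sim(-x,r)$ of $N$ with $(x,r)\in\alpha$, so it is $\tau\alpha$. Thus $C$ meets $Y\times\{0\}$ in $K_\alpha$. Since $C$ is a product outside $N\times[0,3]$, it respects the orientations of the two knots.
\end{proof}

\section{Stabilizers and covering spaces}\label{sec:covers}

In this section we prove Theorem~\ref{thm:upper} and deduce Theorem~\ref{thm:main}. A lift of a concordance from $K\#J$ to $K$ may join two different lifts of $K$. To prevent this, we close the concordance up to a torus, and use covers to which the whole torus lifts.

\begin{definition}
Let $J\subset S^3$ be a knot and $M$ an oriented $3$-manifold, not necessarily compact. A \emph{witness} for $J$ in $M$ is a triple $(K,B,C)$, where
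\begin{enumerate}
\item $K\subset M$ is a knot,
\item $B\subset M$ is a ball meeting $K$ in an unknotted arc,
\item $C\subset M\times I$ is a concordance from $K\#J$ to $K$, where $J$ is tied in inside $B$.
\end{enumerate}
\end{definition}

Parametrize $C$ by $S^1\times I$ so that the parametrizations of its two ends agree outside $B$. Project $C$ to $M$, and close it up by a homotopy from $K$ to $K\#J$ supported in $B$. We call the resulting map
\[ f\colon S^1\times S^1\to M \]
a \emph{torus} of the witness.

\begin{lemma}\label{lem:transfer}
Let $f$ be a torus of a witness for $J$ in $M$, and suppose that $f$ lifts to a map $\wh f$ into a cover $\wh M$. Then there is a compact set $X\subset\wh M$, containing the image of $\wh f$, with the following property. If $e$ embeds a neighborhood of $X$ in an oriented $3$-manifold $M'$, then $e\circ\wh f$ is a torus of a witness for $J$ in $M'$.
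\end{lemma}

\begin{proof}
The map $\wh f$ determines a lift $\wh C\subset \wh M\times I$ of $C$. It is embedded, because it projects injectively onto $C$. One end of $\wh C$ is a knot $\wh K$ that projects diffeomorphically onto $K$. The closing homotopy lifts to a homotopy between the two ends of $\wh C$, supported in a single lift $\wh B$ of $B$. Hence the other end is $\wh K\#J$, with $J$ tied in inside $\wh B$, and $(\wh K,\wh B,\wh C)$ is a witness with torus $\wh f$.

Let $X$ be the union of $\wh B$ and the image of $\wh f$. Then $\wh C\subset X\times I$, so $e\times\mathrm{id}_I$ carries this witness to a witness in $M'$.
\end{proof}

The main step is to eliminate the aspherical summands.

\begin{proposition}\label{prop:reduce}
Let $Y=\Sigma\#Y_1\#\cdots\#Y_s$ be as in \eqref{eq:decomp}. If $J$ has a witness in $Y$, then it has a witness in a connected sum of finitely many copies of $\Sigma$.
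\end{proposition}

\begin{proof}
Every loop $\gamma$ in $Y$ is freely homotopic to a finite concatenation of paths, each of which lies in $\Sigma_0$ or in a single $Y_i^\circ$. Let $\ell(\gamma)$ be the least possible number of paths of the second kind. If $f$ is a torus of a witness, let $\gamma_1$ and $\gamma_2$ be its restrictions to the two coordinate circles, and put
\[ \ell(f)=\ell(\gamma_1)+\ell(\gamma_2). \]
We argue by induction on $\ell(f)$, simultaneously for all manifolds decomposed as in \eqref{eq:decomp}.

Suppose first that $\ell(f)=0$. Then $\gamma_1$ and $\gamma_2$ represent commuting elements of $\pi_1(Y)$, each conjugate into the free factor $\pi_1(\Sigma_0)$. In a free product, the centralizer of a non-trivial element of a factor lies in that factor. Hence the subgroup generated by $\gamma_1$ and $\gamma_2$ is conjugate into $\pi_1(\Sigma_0)$, and $f$ lifts to the cover of Lemma~\ref{lem:treecover}. By that lemma and Lemma~\ref{lem:transfer}, the knot $J$ has a witness in $\Sigma$.

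Now suppose that $\ell(f)>0$. For $j=1,2$, choose a free homotopy from $\gamma_j$ to a concatenation $\gamma_j'$ that realizes $\ell(\gamma_j)$. After renumbering, at least one of the paths counted by $\ell(f)$ lies in $Y_1^\circ$. Write
\[ Y_1=Y_1^\circ\cup D \qquad\text{and}\qquad Y=Y_1^\circ\cup Z, \]
where $D$ is a ball and $Z=\Sigma_0\cup Y_2^\circ\cup\dots\cup Y_s^\circ$. Let $q\colon Y\to Y_1$ be a map that is the identity on $Y_1^\circ$ and sends $Z$ into $D$.

Let $\wh Y_1\to Y_1$ be the cover corresponding to the image of $(q\circ f)_*$, and let $\wh Y\to Y$ be its pullback under $q$. Since $q\circ f$ lifts to $\wh Y_1$, the map $f$ lifts to a map $\wh f$ into $\wh Y$. Concretely, $\wh Y$ is obtained from $\wh Y_1$ by replacing each lift of $D$ with a copy of $Z$.

The chosen homotopies lift to homotopies from the coordinate loops of $\wh f$ to closed lifts $\wh\gamma_j'$ of the $\gamma_j'$. Enlarge the compact set $X$ of Lemma~\ref{lem:transfer} so that it contains these lifted homotopies and meets at least one copy of $Z$. The copies of $Z$ form a locally finite family, so $X$ meets only finitely many of them, say $Z_1,\dots,Z_k$.

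By Lemma~\ref{lem:abeliancover}, we may regard $\wh Y_1$ as an open subset of $S^3$. Let $Y'$ be obtained from $S^3$ by replacing the $k$ corresponding lifts of $D$ with $Z_1,\dots,Z_k$. Removing all the other copies of $Z$ from $\wh Y$ leaves an open neighborhood of $X$, which is naturally a subset of $Y'$. Let $e$ be its inclusion. By Lemma~\ref{lem:transfer}, the map $f'=e\circ\wh f$ is a torus of a witness for $J$ in $Y'$.

The manifold $Y'$ has a decomposition of the form \eqref{eq:decomp}. Its aspherical pieces are the copies of $Y_2^\circ,\dots,Y_s^\circ$ in $Z_1,\dots,Z_k$. The remaining piece $\Sigma_0'$ is a punctured copy of $\Sigma'=\#^k\Sigma$.

Consider the paths that make up $e\circ\wh\gamma_j'$. Those lifted from $\Sigma_0$ or from $Y_1^\circ$ lie in $\Sigma_0'$. Each one lifted from $Y_i^\circ$ with $i\geq2$ lies in a single aspherical piece of $Y'$. At least one path counted by $\ell(f)$ was in $Y_1^\circ$, so
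\[ \ell(f')<\ell(f). \]
By induction, $J$ has a witness in a connected sum of copies of $\Sigma'$. This is a connected sum of copies of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $[J]\in\Stab(K)$, so that $J$ has a witness $(K,B,C)$ in $Y$.

In case \eqref{it:none} we have $\Sigma=S^3$. By Proposition~\ref{prop:reduce}, there is a knot $K'\subset S^3$ with $K'\#J\sim K'$. Since $\cC$ is a group, $J$ is slice.

In case \eqref{it:one}, write $Y=(S^3/\Gamma)\#Y_0$, where $Y_0$ is $S^3$ or a connected sum of aspherical manifolds. The projection $\pi_1(Y)\to\Gamma$ defines a regular cover
\[ \wh Y=\#^{|\Gamma|}Y_0\to Y. \]
The deck group $\Gamma$ acts transitively on the components of the preimage of $K$. If each of them covers $K$ with degree $n$, then there are $|\Gamma|/n$ of them. The preimage of $K\#J$ is obtained by tying $n$ copies of $J$ into each component.

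The preimage of $C$ is a union of annuli. These define a permutation $\varphi$ of the components such that
\[ \wh K\#nJ\sim\varphi(\wh K) \]
for every component $\wh K$. Since $\varphi$ commutes with the transitive action of $\Gamma$, all of its cycles have the same length $k$, and so $k$ divides $|\Gamma|/n$. Applying the relation $k$ times gives $\wh K\#knJ\sim\wh K$. By case \eqref{it:none} for $\wh Y$, we have $kn[J]=0$. Hence $|\Gamma|\cdot[J]=0$.

In case \eqref{it:many}, Proposition~\ref{prop:reduce} gives a witness $(K',B',C')$ in an $R$-homology sphere $M$. Remove from $M\times I$ a tubular neighborhood of an arc in $C'$ that joins its two boundary components. The result is an $R$-homology ball $W_1$ with boundary $M\#{-M}$, in which $K'\#J\#{-K'}$ bounds a disk. The same construction applied to $K'\times I$ gives an $R$-homology ball $W_0$ in which $K'\#{-K'}$ bounds a disk.

Take the boundary connected sum of $W_0$ and its disk with $(S^3\times I,J\times I)$. This is an $R$-homology cobordism from $S^3$ to $M\#{-M}$, and it contains an annulus from $J$ to $K'\#J\#{-K'}$. Capping it off with $W_1$ gives an $R$-homology ball in which $J$ bounds a disk.
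\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $Y$ has an $S^1\times S^2$ summand, then $S^1\times\{\mathrm{pt}\}$ has stabilizer $\cC$ by the light bulb trick. If $Y$ has no such summand and $\pi_1(Y)$ is torsion-free, then $Y$ has no spherical summand either, and the action is free by Theorem~\ref{thm:upper}\eqref{it:none}. This proves \eqref{it:free}.

If $Y$ has an $\RP^3$ summand, then a projective line in that summand meets a projective plane transversely in one point. By Theorem~\ref{thm:plane}, its stabilizer contains the infinitely many distinct classes $[J_n]$ of Example~\ref{ex:Jn}. When $Y=\RP^3$, this stabilizer has exponent two by Theorem~\ref{thm:upper}\eqref{it:one}. It is thus a countably infinite vector space over $\Z/2\Z$, which proves \eqref{it:notfree}.
\end{proof}

\section{Homology concordance and cabling}\label{sec:cable}

In this section we prove Corollary~\ref{cor:cable}. The exterior of $\RP^1\subset\RP^3$ is a solid torus around which the meridian of $\RP^1$ winds twice. The same configuration occurs in every half-integer surgery, and this lets us transplant the exterior of the concordance from Section~\ref{sec:plane}.

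We recall a description of connected sums in terms of exteriors. Let $c$ be an oriented framed knot in the interior of an oriented $3$-manifold $M$. Let $M(c,J)$ be the oriented manifold obtained by replacing a tubular neighborhood of $c$ with $E_J$. The gluing takes the meridian of $J$ to the framing longitude of $c$, and the longitude of $J$ to a meridian of $c$. If $c\subset E_K$ is a meridian of $K$ pushed into a collar of $\partial E_K$, framed by the parallel torus, then
\begin{equation}\label{eq:infection}
E_{K\#J}=E_K(c,J),
\end{equation}
compatibly with meridians and longitudes. Since $E_J$ is a homology solid torus, this operation does not change the kernel of $H_1(\partial E_K)\to H_1(E_K)$.

\begin{proposition}\label{prop:surgery}
Let $K$ be a knot in an integer homology sphere $Y$, let $J$ be strongly negative amphichiral, and let $p$ be odd. There is an integer homology cobordism $X$ from $Y_{p/2}(K\#J)$ to $Y_{p/2}(K)$ such that
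\begin{enumerate}
\item the meridians of $K\#J$ and $K$, viewed as knots in the surgered manifolds, cobound an annulus in $X$,
\item $\pi_1(X)$ is normally generated by the image of $\pi_1(Y_{p/2}(K))$.
\end{enumerate}
\end{proposition}

\begin{remark}
Taking $K$ to be the unknot in $S^3$ shows that $S^3_{\pm1/2}(J)$ bounds a contractible $4$-manifold. We recall this fact being attributed to Levine and Lidman, and we make no claim to it. What we need here is the annulus, and the statement for general $K$.
\end{remark}

We first deduce the corollary from the proposition.

\begin{proof}[Proof of Corollary~\ref{cor:cable}]
Let $K$ be a knot in an integer homology sphere $Y$, with meridian $\mu$ and longitude $\lambda$. Let $K^*\subset Y_{-1/2}(K)$ be the core of the surgery solid torus. It has the same exterior as $K$, and hence the same Alexander polynomial. Its longitude is $\lambda$ and its meridian is $\mu^*=\mu-2\lambda$. Since
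\[ \mu=2\lambda+\mu^*, \]
the meridian of $K$ is the $(2,1)$-cable of $K^*$. Thus Proposition~\ref{prop:surgery} shows that the $(2,1)$-cables of $(K\#J)^*$ and $K^*$ are homology concordant.

Given $L$, let $K$ be the core of $+\frac12$-surgery on $L$, so that $K^*=L$. Put $L_n=(K\#J_n)^*$, with $J_n$ as in Example~\ref{ex:Jn}. The $(2,1)$-cable of each $L_n$ is homology concordant to that of $L$. For $m\neq n$, the symmetric irreducible polynomial $\Delta_{J_n}$ divides
\[ \Delta_{L_m}\Delta_{L_n}=\Delta_L^2\,\Delta_{J_m}\Delta_{J_n} \]
an odd number of times. By the Fox-Milnor condition, $L_m$ and $L_n$ are not homology concordant.

Finally, take $K$ to be the unknot in $S^3$ and $J$ to be the figure-eight knot. Then $X$ is a simply connected homology cobordism from $S^3_{-1/2}(J)$ to $S^3$. It contains an annulus from the $(2,1)$-cable of $J^*$ to the $(2,1)$-cable of an unknot, which is again an unknot. Hence the $(2,1)$-cable of $J^*$ bounds a disk in the contractible manifold $X\cup B^4$. On the other hand, $\Delta_{J^*}(t)=t^2-3t+1$ fails the Fox-Milnor condition, so $J^*$ bounds no disk in an integer homology ball.
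\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:surgery}]
Let $V$ be the exterior of $\RP^1\subset\RP^3$, and let $m\subset\partial V$ be the meridian of $\RP^1$. Then $V$ is a solid torus, and $m$ represents twice a generator of $H_1(V)$. By \eqref{eq:infection}, the exterior of $\RP^1\#J$ is $V_J=V(c,J)$, where $c$ is a push-off of $m$. In particular, $\partial V_J=\partial V$.

Let $W\subset\RP^3\times I$ be the exterior of a concordance from $\RP^1\#J$ to $\RP^1$, which exists by Theorem~\ref{thm:plane}. By the Mayer-Vietoris sequence, the inclusions of $V$ and $V_J$ in $W$ induce isomorphisms on integral homology. The quotient of $\pi_1(W)$ by the normal closure of $m$ is $\pi_1(\RP^3\times I)$, onto which $\pi_1(V)$ surjects. Hence $\pi_1(W)$ is normally generated by the image of $\pi_1(V)$.

The rest of $\partial W$ is the normal circle bundle of the concordance, a copy of $T^2\times I$. It identifies $\partial V_J$ with $\partial V$ by a power of the Dehn twist along $m$. The kernels of $H_1(\partial V)\to H_1(V)$ and $H_1(\partial V_J)\to H_1(V_J)$ are both generated by the boundary $d$ of a meridian disk of $V$. Both equal the kernel of the map to $H_1(W)$, so the identification preserves $\pm d$. Since $d\cdot m=\pm2$, the power of the Dehn twist is zero. We may therefore assume that the identification is the identity.

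The meridian $\mu$ of $K$ has intersection number $\pm2$ with the surgery slope $p\mu+2\lambda$. Any two oriented simple closed curves on the boundary of a solid torus that wind twice around it are related by an orientation-preserving diffeomorphism of the solid torus. Hence we can write
\[ Y_{p/2}(K)=E_K\cup V, \]
with $\mu$ glued to $m$. Define
\[ X=(E_K\times I)\cup_{T^2\times I}W. \]
By the Mayer-Vietoris sequence, $X$ is an integer homology cobordism from $E_K\cup V_J$ to $E_K\cup V$. By van Kampen's theorem, $\pi_1(X)$ is normally generated by the image of $\pi_1(E_K\cup V)$.

It remains to identify the first end of $X$. The curve $c$ lies in a collar of $\partial V$. We may regard this collar as part of $E_K$ instead, and $c$ then becomes a push-off of $\mu$. By \eqref{eq:infection},
\[ E_K\cup V_J=Y_{p/2}(K\#J). \]
The meridian of $K\#J$ lies on the inner boundary of the collar. It is isotopic to $\mu\subset\partial E_K$ along an annulus in the collar that misses a neighborhood of $c$. Thus $\mu\times I\subset E_K\times I$ is the required annulus.
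\end{proof}

\end{document}
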